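\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\cB}{\mathcal B}
\newcommand{\SB}{{\mathbb B}}
\newcommand{\SE}{{\mathbb E}}
\newcommand{\SN}{{\mathbb N}}
\newcommand{\SW}{{\mathbb W}}
\newcommand{\SZ}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\hmid}{h_{\mathrm m}}
\newcommand{\Aaq}{{\mathcal A_q^\alpha}}
\newcommand{\Lm}{{\ell^q_{k^\alpha \hmid(k)}}}
\newcommand{\Ll}{{\ell^q_{k^\alpha h_\ell(k)}}}
\newcommand{\Lr}{{\ell^q_{k^\alpha h_r(k)}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\allowdisplaybreaks

\title[Exact embeddings for approximation spaces]{Exact Embeddings for Approximation Spaces and the Role of the Doubling Condition}
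\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A17, 41A65, 46B15}
\keywords{Non-linear approximation, democracy functions, Jackson and Bernstein inequalities, discrete Lorentz spaces, quasi-greedy bases.}

\begin{abstract}
We determine all symmetric sequence spaces which embed into, or contain, the $N$-term approximation space $\Aaq$ of an unconditional or, more generally, truncation quasi-greedy basis. The largest one inside $\Aaq$ is a weighted Lorentz space built from a new ``middle'' democracy function. In the other direction, Garrig\'os, Hern\'andez and de Natividade proved that $\Aaq\hookrightarrow\Ll$ when the left democracy function $h_\ell$ is doubling. We show that this hypothesis is superfluous if $\al q\le1$ and necessary if $\al q>1$, and we give a substitute inequality valid for all $\al$ and $q$. We also characterize when $\Aaq$ is a Lorentz space, and find the exact range of parameters in which a largest Lorentz subspace exists for every basis.
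\end{abstract}

\maketitle

\section{Introduction}

Consider a normalized basis $\cB=\{e_j\}_{j=1}^\infty$ of a quasi-Banach space $\SB$. For $\al>0$ and $0<q\le\infty$, the \textbf{approximation space} $\Aaq$ consists of those $x\in\SB$ whose $N$-term errors $\sigma_N(x)$ form a sequence in $\ell^{1/\al,q}$. We ask how much can be said about $\|x\|_\Aaq$ from the sizes $x_1^*\ge x_2^*\ge\cdots$ of the coefficients of $x$. Equivalently, we compare $\Aaq$ with the classes $\SE(\cB)$ of elements whose coefficients lie in a \textbf{symmetric sequence space} $\SE$, for instance a weighted Lorentz space $\ell^q_\om$. Precise definitions are in section \ref{sec2}.

Write $1_\Ga=\sum_{j\in\Ga}e_j$. If $\cB$ is unconditional and $\|1_\Ga\|_\SB\approx|\Ga|^{1/p}$, then $\Aaq$ is a classical Lorentz space \cite{GH,KP}. Upper and lower power bounds for $\|1_\Ga\|_\SB$ place it between two such spaces \cite{GN}. These results were unified by Garrig\'os, Hern\'andez and de Natividade by means of the \textbf{left and right democracy functions}
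\[
h_\ell(N)=\inf_{|\Ga|=N}\|1_\Ga\|_\SB,\qquad h_r(N)=\sup_{|\Ga|=N}\|1_\Ga\|_\SB .
\]

\begin{theorem}[{\cite[Theorem 1.4]{GHN}}]\label{thGHN}
If $\cB$ is unconditional and $h_\ell$ is doubling, then for all $\al>0$ and $0<q\le\infty$,
\begin{equation}\label{old}
\Lr(\cB)\hookrightarrow\Aaq\hookrightarrow\Ll(\cB).
\end{equation}
\end{theorem}

Each embedding leaves a question open. The first one is shown in \cite{GHN} to be optimal under an additional condition, called Property (H). Otherwise it is shown to be optimal up to a logarithm, among the weights $k^\al\eta(k)$ with $\eta$ increasing and doubling. It is not optimal in $bmo$, so $h_r$ cannot be the right function in general.

As for the second embedding, it was asked in \cite[Remark 2.5]{GHN} whether $h_\ell$ is always doubling. Wojtaszczyk \cite{W} constructed an unconditional basis of a Banach space for which it is not. Later work \cite{BCH,BBG} treats more general rates of approximation and conditional bases. The result closest to ours is due to Berasategui, Bern\'a and Garc\'{\i}a. It still involves a doubling weight, and for the rates $k^\al$ it reads as follows.

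\begin{theorem}[{\cite[\S3]{BBG}}]\label{thBBG}
Let $\cB$ be truncation quasi-greedy, and let $\eta$ be non-decreasing and doubling. Then $\Aaq\hookrightarrow\ell^q_{k^\al\eta(k)}(\cB)$ if and only if $\eta\lesssim h_\ell$.
\end{theorem}

All unconditional bases and all quasi-greedy bases are truncation quasi-greedy. In \cite{BBG} the space $\Aaq$ is also identified with a Lorentz space for a class of bases which includes the almost greedy ones.

Our aim is to settle both questions. We introduce the \textbf{middle democracy function}
\[
\hmid(N)=\sup_{|\Ga|=2N}\ \min_{\Ga'\subset\Ga,\ |\Ga'|=N}\|1_{\Ga'}\|_\SB ,
\]
which satisfies $h_\ell\le\hmid\le h_r$.

\begin{theorem}\label{main}
Let $\cB$ be a truncation quasi-greedy basis of a quasi-Banach space $\SB$, and let $\al>0$, $0<q\le\infty$. Then
\begin{equation}\label{new}
\big\|\{h_\ell(k)\,x_k^*\}\big\|_{\ell^{1/\al,q}}\ \lesssim\ \|x\|_\Aaq\ \lesssim\ \big\|\{x_k^*\}\big\|_\Lm,\qquad x\in\SB .
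\end{equation}
Moreover, with $\SE$ ranging over all symmetric sequence spaces:
\begin{enumerate}
\item[(a)] $\SE(\cB)\hookrightarrow\Aaq$ if and only if $\SE\hookrightarrow\Lm$.
\item[(b)] $\Aaq\hookrightarrow\SE(\cB)$ if and only if $\Ll\hookrightarrow\SE$. There is a smallest such $\SE$ if and only if $h_\ell$ is doubling.
\item[(c)] $\Aaq\hookrightarrow\Ll(\cB)$ if and only if $\al q\le1$ or $h_\ell$ is doubling.
\item[(d)] $\Aaq=\SE(\cB)$ for some $\SE$ if and only if $\hmid\approx h_\ell$. In that case $\Aaq=\Ll(\cB)$.
\end{enumerate}
\end{theorem}

Theorems \ref{thGHN} and \ref{thBBG} are contained in this statement. By (a), replacing $h_r$ by $\hmid$ makes the first embedding in \eqref{old} optimal for every basis in the class. The gain can be a power of $N$ (Example \ref{expower}). On the left of \eqref{new} the product $h_\ell(k)x_k^*$ is rearranged again before its Lorentz quasi-norm is computed. This allows the inequality to hold without doubling, and it explains the threshold $\al q=1$ in (c). For Wojtaszczyk's basis, the second embedding in \eqref{old} holds exactly when $\al q\le 1$.

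Section \ref{sec3} contains the right inequality in \eqref{new} and part (a). Section \ref{sec4} contains the left inequality, part (b), and the sufficiency in (c). Examples are given in section \ref{sec5}. In section \ref{sec6} we compute the democracy functions of $\Aaq$ and deduce the rest of Theorem \ref{main}.

Section \ref{sec7} deals with arbitrary bases. A version of \eqref{new} survives there, but optimality does not. In $\rho$-Banach spaces, a largest space $\ell^q_\om$ inside $\Aaq$ exists for every basis if and only if $1/q\ge\al+1/\rho$.

\section{General Setting}\label{sec2}

\subsection{Bases}
By the Aoki--Rolewicz theorem \cite[Lemma 3.10.1]{BL} we may assume that $\SB$ is a $\rho$-Banach space for some $0<\rho\le1$, that is, $\|x+y\|_\SB^\rho\le\|x\|_\SB^\rho+\|y\|_\SB^\rho$. The same theorem shows that in any quasi-Banach space a series with $\|z_s\|\le2^{-s}$, $s\ge0$, converges, with a uniform bound for the quasi-norm of its sum. We use this fact freely.

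By a \textbf{basis} we mean a sequence $\cB=\{e_j\}$ with $\|e_j\|_\SB=1$ and dense span, whose biorthogonal functionals $c_j$ are uniformly bounded and separate points. Then $c_j(x)\to0$ for each $x$, and $\{x_k^*\}$ denotes the decreasing rearrangement of $\{|c_j(x)|\}$. For finite $\Ga\subset\SN$ put $P_\Ga x=\sum_{j\in\Ga}c_j(x)e_j$ and
\[
\nu(\Ga)=\sup\Big\{\Big\|\sum_{j\in\Ga}a_je_j\Big\|_\SB:\ |a_j|\le1\Big\}.
\]
The set function $\nu$ is monotone, and $\nu^\rho$ is subadditive. We call $\cB$ \textbf{truncation quasi-greedy} if there is a constant $K$ such that
\begin{equation}\label{T}
\nu(\Ga)\,\min_{j\in\Ga}|c_j(x)|\le K\|x\|_\SB,\qquad x\in\SB,\quad \Ga\neq\emptyset\text{ finite}.\tag{T}
\end{equation}
Unconditional bases clearly satisfy \eqref{T}.

The usual definition requires this only for sets $\Ga$ of largest coefficients, and with $\|\sum_{j\in\Ga}\operatorname{sign}(c_j(x))e_j\|_\SB$ in place of $\nu(\Ga)$. The two definitions agree. Indeed, the usual one implies $\nu(\Ga)\lesssim\|\sum_{j\in\Ga}\varepsilon_je_j\|_\SB$ for all finite $\Ga$ and all signs $\varepsilon_j$ \cite[\S4]{AABW}, and $\nu$ is monotone. Every quasi-greedy basis is truncation quasi-greedy \cite[Theorem 4.13]{AABW}.

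\emph{Except in section \ref{sec7}, we assume \eqref{T}.} Throughout, $\al>0$ and $0<q\le\infty$.

\subsection{Symmetric Spaces and Discrete Lorentz Spaces}
A \textbf{symmetric sequence space} is a non-zero quasi-Banach space $\SE\subset\mathfrak c_0$ such that $b\in\SE$ and $a^*\le b^*$ imply $a\in\SE$ and $\|a\|_\SE\le\|b\|_\SE$. Its fundamental function $\varphi_\SE(N)=\|1_{[1,N]}\|_\SE$ is non-decreasing and \textbf{doubling}, that is, $\varphi_\SE(2N)\lesssim\varphi_\SE(N)$. Splitting the indices into residue classes gives, for fixed $L\in\SN$,
\begin{equation}\label{dil}
\|a\|_\SE\lesssim a_1^*+\big\|\{a^*_{Lk}\}_{k\ge1}\big\|_\SE .
\end{equation}
We let $\SE(\cB)=\{x\in\SB:\{c_j(x)\}\in\SE\}$, with the quasi-norm of $\SE$.

For a weight $\om\ge0$ with $\om(1)>0$, the class $\ell^q_\om$ consists of all $a\in\mathfrak c_0$ with
\[
\|a\|_{\ell^q_\om}=\Big(\sum_{k\ge1}\big(\om(k)a_k^*\big)^q\,\frac1k\Big)^{1/q}<\infty ,
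\]
with a supremum if $q=\infty$. Thus $\ell^{1/\al,q}=\ell^q_{k^\al}$. Put $\varphi_\om(N)=\|1_{[1,N]}\|_{\ell^q_\om}$. Every positive non-decreasing sequence is of this form. When $\varphi_\om$ is doubling, $\ell^q_\om$ is a symmetric sequence space (see \cite[Chapter 2]{CRS}), and we call it a \textbf{Lorentz space}.

The notation $X\hookrightarrow Y$ means that $X\subset Y$ and $\|\cdot\|_Y\lesssim\|\cdot\|_X$. We use it also for classes, such as $\Ll$, which may fail to be linear. The words ``largest'', ``smallest'' and ``equal'' refer to this order. Summation by parts shows that
\begin{equation}\label{abel}
\ell^q_\om\hookrightarrow\ell^q_\eta\quad\Longleftrightarrow\quad\varphi_\eta\lesssim\varphi_\om .
\end{equation}
As in \cite{GHN}, $\SW_+$ is the class of non-decreasing doubling weights with $\om(M)\lesssim(M/N)^\varepsilon\om(N)$ for some $\varepsilon>0$ and all $M\le N$. For these weights $\varphi_\om\approx\om$.

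We shall need the following inequality for non-negative sequences and $\delta>0$:
\begin{equation}\label{conv}
v_n^\rho\le\sum_{l\ge0}2^{-\delta|n-l|}u_l^\rho\quad\text{for all }n\ge0\qquad\Longrightarrow\qquad\|v\|_{\ell^q}\lesssim\|u\|_{\ell^q}.
\end{equation}
It follows from Minkowski's inequality if $q\ge\rho$, and from the subadditivity of $t^{q/\rho}$ if $q<\rho$.

\subsection{Approximation Spaces}
Let $\Sigma_N$ be the set of linear combinations of at most $N$ basis vectors, with $\Sigma_0=\{0\}$, and let $\sigma_N(x)=\inf_{y\in\Sigma_N}\|x-y\|_\SB$. The space $\Aaq=\Aaq(\cB,\SB)$ is the quasi-Banach space (see \cite{Pie}) defined by
\[
\|x\|_\Aaq=\big\|\{\sigma_{k-1}(x)\}_{k\ge1}\big\|_{\ell^{1/\al,q}} .
\]
This is equivalent to the quasi-norm used in \cite{GHN}. Since $\sigma_N(x)$ is non-increasing, for each fixed $L\in\SN$ we have
\begin{equation}\label{dyadA}
\|x\|_\Aaq\approx\big\|\{2^{n\al}\sigma_{L(2^n-1)}(x)\}_{n\ge0}\big\|_{\ell^q}.
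\end{equation}

\subsection{Democracy Functions}
From now on $h_\ell$, $\hmid$ and $h_r$ are defined with $\nu(\Ga)$ in place of $\|1_\Ga\|_\SB$. Since $\|1_\Ga\|_\SB\le\nu(\Ga)\le K\|1_\Ga\|_\SB$, this does not affect Theorem \ref{main}. All three functions equal $1$ at $N=1$. The functions $h_\ell$ and $h_r$ are non-decreasing, and $h_r$ is doubling. The function $\hmid$ can be far from monotone, but it has the following properties. The repeated halving in (c) is adapted from the proof of \cite[Theorem 3.6]{GHN}.

\begin{lemma}\label{lemmid}
\begin{enumerate}
\item[(a)] If $|\Ga|\le2N$, there is $\Ga'\subset\Ga$ with $\nu(\Ga')\le\hmid(N)$ and $|\Ga\setminus\Ga'|\le N$.
\item[(b)] If $M\le N$, then $\hmid(N)\le(2N/M)^{1/\rho}\,\hmid(M)$.
\item[(c)] Every finite set $\Ga$ has a partition $\{\Ga^l\}_{l\ge0}$ such that $|\Ga^l|\le2^{l+1}$, $\nu(\Ga^l)^\rho\le2\hmid(2^l)^\rho$, and $\Ga^l=\emptyset$ when $2^l>|\Ga|$.
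\end{enumerate}
\end{lemma}

\begin{proof}
(a) Enlarge $\Ga$ to a set of $2N$ elements, take a half of it on which $\nu\le\hmid(N)$, and intersect this half with $\Ga$.

(b) Let $|\Ga|=2N$. By (a), from any set of $R$ elements we can remove a subset with $\nu\le\hmid(M)$ so that at most $\max(R-M,M)$ elements remain. Starting from $\Ga$, after $\lceil2N/M\rceil-1$ such steps at most $M$ elements remain. The removed part has at least $N$ elements, and on it $\nu^\rho\le(2N/M)\hmid(M)^\rho$.

(c) Let $2^n\le|\Ga|<2^{n+1}$. Apply (a) successively with $N=2^n,\dots,2$ to remove sets $\Ga^n,\dots,\Ga^1$. What remains has at most two elements, and we call it $\Ga^0$.
\end{proof}

By (b), $\hmid(N)\lesssim\hmid(M)$ whenever $M\le N\le2M$. It follows that $\Lm$ is a Lorentz space, and that
\begin{equation}\label{dyadm}
\|a\|_\Lm\approx\big\|\{2^{l\al}\hmid(2^l)a^*_{2^l}\}_{l\ge0}\big\|_{\ell^q},\qquad
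\|1_{[1,N]}\|_\Lm\gtrsim N^\al\hmid(N).
\end{equation}

\section{Middle Democracy and Jackson Type Inequalities}\label{sec3}

The first embedding in \eqref{old} comes from keeping the largest coefficients. To improve it we select terms according to both the size of the coefficient and the position of the index in the partition of Lemma \ref{lemmid}(c).

\begin{theorem}\label{thJ}
For each $b>1$ there is $C=C(b,\rho)$ such that, for all $x\in\SB$ and $n\ge0$,
\begin{equation}\label{J}
\sigma_{4(2^n-1)}(x)^\rho\le C\sum_{l\ge0}b^{-\rho(n-l)_+}\big(\hmid(2^l)\,x^*_{2^l}\big)^\rho .
\end{equation}
Consequently $\Lm(\cB)\hookrightarrow\Aaq$.
\end{theorem}

\begin{proof}
We may assume that the series in \eqref{J} converges. For $i\in\SZ$ let
\[
F_i=\{j:\ b^{-i-1}<|c_j(x)|\le b^{-i}\},
\]
and partition $F_i$ into sets $F_i^l$ as in Lemma \ref{lemmid}(c). If $F_i^l\ne\emptyset$, then $|F_i|\ge2^l$, and so $b^{-i}<b\,x^*_{2^l}$.

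For fixed $l$, list the non-empty sets $F_i^l$ in increasing order of $i$ as $D_{l,0},D_{l,1},\dots$, completing the list with empty sets if it is finite. On $D_{l,s}$ we have $|c_j(x)|\le b^{1-s}x^*_{2^l}$. Hence
\begin{equation}\label{piece}
|D_{l,s}|\le2^{l+1},\qquad\|P_{D_{l,s}}x\|_\SB^\rho\le2\,b^{\rho(1-s)}\big(\hmid(2^l)x^*_{2^l}\big)^\rho .
\end{equation}
Therefore $\sum_{l,s}P_{D_{l,s}}x$ converges in $\SB$. Its sum has the same coefficients as $x$, so it equals $x$.

The element $y=\sum_{l+s<n}P_{D_{l,s}}x$ has at most
\[
\sum_{l<n}(n-l)2^{l+1}=2^{n+2}-2n-4\le4(2^n-1)
\]
non-zero coefficients. Summing \eqref{piece} over $l\ge0$ and $s\ge(n-l)_+$ bounds $\|x-y\|_\SB^\rho$ and proves \eqref{J}.

Now take $b=4^\al$ and put $u_l=2^{l\al}\hmid(2^l)x^*_{2^l}$. Then \eqref{J} becomes
\[
\big(2^{n\al}\sigma_{4(2^n-1)}(x)\big)^\rho\le C\sum_{l\ge0}2^{-\al\rho|n-l|}u_l^\rho ,
\]
and the embedding follows from \eqref{conv}, \eqref{dyadA} and \eqref{dyadm}.
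\end{proof}

This estimate is attained, for all coefficient sequences at once, along a single sequence of basis vectors.

\begin{theorem}\label{thattain}
There is an injection $\pi:\SN\to\SN$, independent of $\al$ and $q$, such that
\[
\Big\|\sum_ka_ke_{\pi(k)}\Big\|_\Aaq\approx\|a\|_\Lm
\]
for all finitely supported sequences $a_1\ge a_2\ge\dots\ge0$.
\end{theorem}

\begin{proof}
For $n\ge0$ choose a set $\Ga_n$ of $2^{n+1}$ elements, all of whose subsets of $2^n$ elements satisfy $\nu\ge\hmid(2^n)/2$. Let $\pi$ list first $\Ga_0$, then the elements of $\Ga_1$ not yet listed, and so on. Then $\Ga_n\subset\pi([1,2^{n+2}])$.

Let $x=\sum_ka_ke_{\pi(k)}$. If $y\in\Sigma_{2^n}$, at least $2^n$ coefficients of $x-y$ with indices in $\Ga_n$ are $\ge a_{2^{n+2}}$. By \eqref{T} and Lemma \ref{lemmid}(b),
\[
\sigma_{2^n}(x)\ge\frac1{2K}\,\hmid(2^n)\,a_{2^{n+2}}\gtrsim\hmid(2^{n+2})\,a_{2^{n+2}} .
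\]
This controls the terms with $l\ge2$ in \eqref{dyadm}. The other two are controlled by $a_1\le K\|x\|_\SB$. Thus $\|a\|_\Lm\lesssim\|x\|_\Aaq$. The reverse inequality is Theorem \ref{thJ}.
\end{proof}

\begin{corollary}[Optimal inclusions into $\Aaq$]\label{cora}
A symmetric sequence space satisfies $\SE(\cB)\hookrightarrow\Aaq$ if and only if $\SE\hookrightarrow\Lm$. In particular, for $\om\in\SW_+$,
\[
\ell^q_\om(\cB)\hookrightarrow\Aaq\quad\Longleftrightarrow\quad\om(k)\gtrsim k^\al\hmid(k).
\]
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{thJ}. For necessity, given $a\in\SE$, apply Theorem \ref{thattain} to $a^*1_{[1,N]}$ and let $N\to\infty$. The last assertion follows from \eqref{dyadm} and $\varphi_\om\approx\om$.
\end{proof}

In our notation, Property (H) of \cite[\S6]{GHN} says that $\hmid(2^n)\approx h_r(2^n)$. By Lemma \ref{lemmid}(b) this is the same as $\hmid\approx h_r$. It was introduced as a sufficient condition for optimality, and it turns out to be necessary as well.

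\begin{corollary}\label{corH}
The space $\Lr$ is the largest symmetric $\SE$ with $\SE(\cB)\hookrightarrow\Aaq$ if and only if $\hmid\approx h_r$. This is always the case when $h_r\in\SW_+$.
\end{corollary}

\begin{proof}
Sufficiency is clear from Corollary \ref{cora}. Consider the inequality
\begin{equation}\label{absorb}
2^{n\delta}h_r(2^n)\lesssim\big\|\{2^{l\delta}\hmid(2^l)\}_{0\le l\le n}\big\|_{\ell^p}.
\end{equation}
If $\Lm\hookrightarrow\Lr$, it holds with $(\delta,p)=(\al,q)$, as we see by testing on $1_{[1,2^n]}$. If $h_r\in\SW_+$, we use it with $(\delta,p)=(0,\rho)$, in which case it follows from Lemma \ref{lemmid}(c).

In both situations $\{k^\delta h_r(k)\}\in\SW_+$. Since $\hmid\le h_r$, for a large fixed $L$ the terms with $l<n-L$ can be absorbed by the left side of \eqref{absorb}. By Lemma \ref{lemmid}(b), the remaining terms are $\lesssim2^{n\delta}\hmid(2^{n-L})$. Hence $h_r(2^{n-L})\le h_r(2^n)\lesssim\hmid(2^{n-L})$ for all $n\ge L$.
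\end{proof}

\section{Left Democracy and Bernstein Type Inequalities}\label{sec4}

An element of $\Sigma_k$ changes at most $k$ of the $2k$ largest coefficients of $x$. Thus \eqref{T} gives
\begin{equation}\label{shift}
h_\ell(k)\,x^*_{2k}\le K\sigma_k(x),\qquad k\ge1 .
\end{equation}
This is the estimate behind Theorem \ref{thBBG} in \cite{BBG}. Doubling is needed there to pass from $h_\ell(k)$ to $h_\ell(2k)$. We avoid that step by comparing distribution functions instead of individual terms.

\begin{theorem}\label{thB}
For $x\in\SB$ and $t>0$ let $n(t)=\#\{N\ge0:\sigma_N(x)>t\}$. Then, with $C_0=8K(1-2^{-\rho})^{-1/\rho}$,
\begin{equation}\label{distr}
\#\big\{k:\ h_\ell(k)\,x_k^*>C_0\,t\big\}\le\sum_{s\ge0}n(2^st).
\end{equation}
Consequently, for every symmetric sequence space $\SE$,
\begin{equation}\label{weyl}
\big\|\{h_\ell(k)\,x_k^*\}_{k\ge1}\big\|_\SE\lesssim\big\|\{\sigma_{k-1}(x)\}_{k\ge1}\big\|_\SE .
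\end{equation}
\end{theorem}

\begin{proof}
Since $\sigma_N(x)$ decreases to $0$, the number $n(t)$ is finite and $\sigma_{n(t)}(x)\le t$. Fix $t$. For each $s\ge0$ choose $y_s$, supported on a set $S_s$, with
\[
|S_s|\le n(2^st),\qquad\|x-y_s\|_\SB\le2^{s+1}t .
\]
For $i\in\SZ$ define
\begin{gather*}
F_i=\{j:4^{-i-1}<|c_j(x)|\le4^{-i}\},\\
N_i=\sum_{s\ge0}|F_{i-s}|,\qquad D_i=\bigcup_{s\ge0}(F_{i-s}\setminus S_s).
\end{gather*}
Only finitely many of the sets $F_{i-s}$, $s\ge0$, are non-empty. Outside $S_s$ the coefficients of $x-y_s$ are those of $x$, so \eqref{T} gives
\[
\nu(F_{i-s}\setminus S_s)\le K\,4^{i-s+1}\,2^{s+1}t=8K\,2^{-s}\,4^it .
\]
Adding $\rho$-th powers we obtain $\nu(D_i)\le C_04^it$.

Each $k$ with $x_k^*>0$ lies in exactly one of the intervals $(N_{i-1},N_i]$, and then $x_k^*\le4^{-i}$. If moreover $k\le|D_i|$, then
\[
h_\ell(k)\,x_k^*\le\nu(D_i)\,4^{-i}\le C_0t .
\]
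So this interval contains at most $N_i-|D_i|=\sum_{s\ge0}|F_{i-s}\cap S_s|$ of the indices counted in \eqref{distr}. As the sets $F_i$ are disjoint, the sum of these numbers over $i$ is at most $\sum_s|S_s|$. This proves \eqref{distr}.

Suppose now that $\sigma=\{\sigma_{k-1}(x)\}$ belongs to $\SE$. Let $z_0,z_1,\dots$ be disjointly supported copies of $\sigma$, and put $z=\sum_s2^{-s}z_s$. Then $\|z\|_\SE\lesssim\|\sigma\|_\SE$, and exactly $\sum_sn(2^st)$ entries of $z$ exceed $t$. By \eqref{distr}, the decreasing rearrangement of $\{h_\ell(k)x_k^*\}$ is at most $C_0z^*$. This gives \eqref{weyl}.
\end{proof}

The choice $\SE=\ell^{1/\al,q}$ completes the proof of \eqref{new}.

\begin{corollary}\label{corsmall}
If $\al q\le1$, then $\Aaq\hookrightarrow\Ll(\cB)$, with no assumption on $h_\ell$.
\end{corollary}

\begin{proof}
Let $u_k=h_\ell(k)x_k^*$. Since $k^{\al q-1}$ is non-increasing, the rearrangement inequality and \eqref{new} give
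\[
\sum_kk^{\al q-1}u_k^q\le\sum_kk^{\al q-1}(u_k^*)^q\lesssim\|x\|_\Aaq^q.\qedhere
\]
\end{proof}

\begin{remark}
Inequality \eqref{new} extends to the spaces $\mathcal A^w_q$ of \cite{BCH,BBG}, in which $k^\al$ is replaced by a weight $w\in\SW_+$. For the left inequality take $\SE=\ell^q_w$ in \eqref{weyl}. For the right one use \eqref{J}, with $b$ equal to twice the doubling constant of $w$.
\end{remark}

\begin{theorem}[Optimal inclusions of $\Aaq$]\label{thb}
A symmetric sequence space satisfies $\Aaq\hookrightarrow\SE(\cB)$ if and only if $\Ll\hookrightarrow\SE$. If $h_\ell$ is doubling, the smallest such space is $\Ll$. Otherwise there is no smallest one.
\end{theorem}

\begin{proof}
If $\Ll\hookrightarrow\SE$, then \eqref{shift} gives $\|\{x_{2k}^*\}\|_\SE\lesssim\|x\|_\Aaq$. Together with \eqref{dil} this shows $\Aaq\hookrightarrow\SE(\cB)$.

Conversely, assume $\Aaq\hookrightarrow\SE(\cB)$, and let $a\in\Ll$ be non-negative and non-increasing. By monotonicity, $u_l=2^{l\al}h_\ell(2^l)a_{2^{l+1}}$ satisfies $\|u\|_{\ell^q}\lesssim\|a\|_\Ll$. Choose sets $\Lambda_l$, not necessarily disjoint, with $|\Lambda_l|=2^l$ and $\nu(\Lambda_l)\le2h_\ell(2^l)$. The series $x=\sum_{l\ge0}a_{2^{l+1}}1_{\Lambda_l}$ converges in $\SB$. Approximating $x$ by the first $n$ summands, we get
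\[
\big(2^{n\al}\sigma_{2^n-1}(x)\big)^\rho\le2^\rho\sum_{l\ge n}2^{-\al\rho(l-n)}u_l^\rho .
\]
Thus $\|x\|_\Aaq\lesssim\|a\|_\Ll$ by \eqref{conv}. All summands have non-negative coefficients, so $x^*_{2^l}\ge a_{2^{l+1}}$ for all $l$, and hence $x_k^*\ge a_{4k}$ for all $k$. Now \eqref{dil} gives $\|a\|_\SE\lesssim a_1+\|x\|_\Aaq\lesssim\|a\|_\Ll$.

If $h_\ell$ is doubling, $\Ll$ is itself a symmetric sequence space, and so it is the smallest one.

Suppose finally that $\psi(N)=N^\al h_\ell(N)$ is not doubling and that $\ell^q_\psi\hookrightarrow\SE$. After rescaling the quasi-norm of $\SE$ we have $\varphi:=\varphi_\SE\le\psi$. Since $\varphi$ is doubling, $\psi/\varphi$ is unbounded, and there are $C,\beta>0$ with $\varphi(N)\le C(N/M)^\beta\varphi(M)$ for $M\le N$. Define
\[
\om(N)=\inf_{M\ge1}\ \max(1,N/M)^{\beta+1}\,\psi(M).
\]
This weight is positive, non-decreasing and doubling, and $\om\le\psi$. Hence
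\[
\om(N)a_N^*\lesssim\psi(\lceil N/2\rceil)\,a_N^*\lesssim\|a\|_{\ell^q_\psi},
\]
that is, $\ell^q_\psi\hookrightarrow\ell^\infty_\om$.

Given $L\in\SN$, choose $N$ with $\psi(N)\ge L^{\beta+1}\varphi(N)$. For $M\ge N$ we have $\psi(M)\ge L\varphi(LN)/C$. For $M<N$ we have
\[
(LN/M)^{\beta+1}\psi(M)\ge L\,(LN/M)^\beta\varphi(M)\ge L\varphi(LN)/C .
\]
So $\om(LN)\ge L\varphi(LN)/C$. Therefore $\SE$ does not embed into $\ell^\infty_\om$, and $\SE$ is not the smallest space.
\end{proof}

\section{Examples and Applications}\label{sec5}

When $h_r\in\SW_+$, Corollary \ref{corH} gives $\hmid\approx h_r$ with no further computation. This covers the wavelet bases in Orlicz and Lorentz spaces and the hyperbolic Haar system, for which Property (H) was checked one case at a time in \cite[\S6]{GHN}. We turn to two examples where $\hmid$ and $h_r$ differ.

\begin{example}[Bounded mean oscillation]\label{exbmo}
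Let $0<r<\infty$. Consider the completion of the finitely supported sequences, indexed by the dyadic intervals of $\mathbb R$, under
\[
\|c\|_{bmo_r}=\sup_I\Big(\frac1{|I|}\sum_{J\subset I}|c_J|^r|J|\Big)^{1/r}.
\]
Here $h_r(N)\approx(\log N)^{1/r}$; see \cite[Example 5.6]{GHN}. We claim that $\hmid\le2^{1/r}$.

In a finite family $\Ga$, call \emph{children} of $J\in\Ga$ the maximal members of $\Ga$ strictly contained in $J$. Each member is the child of at most one other. So the family $\Ga'$ of members with at most one child has at least $|\Ga|/2$ elements. For $J\in\Ga'$, let $E_J$ be $J$ with its child, if any, removed. The sets $E_J$ are pairwise disjoint, and $|E_J|\ge|J|/2$. As usual for sparse families, this gives $\sum_{J\in\Ga',\,J\subset I}|J|\le2|I|$ for every $I$, which proves the claim.

Both sides of \eqref{new} now reduce to the quasi-norm of $\ell^{1/\al,q}$. We recover the identity $\Aaq(bmo_r)=\ell^{1/\al,q}$, which in \cite{GHN} had to be derived separately from a theorem of Rochberg and Taibleson \cite{RT}.
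\end{example}

\begin{example}[A gain of a power]\label{expower}
Let $n_1=2$ and $n_{i+1}=n_i^4$. Split $\SN$ into blocks $I_i$ with $|I_i|=2n_i$, and complete the finitely supported sequences under
\[
\|c\|=\max\Big\{\|c\|_\infty,\ \sup_i\,n_i^{-1/2}\sum_{j\in I_i}|c_j|\Big\}.
\]
The canonical basis is unconditional. For $n_i\le k\le n_i^2$ we have $\sqrt{n_i}\le h_r(k)\le2\sqrt{n_i}$, and also $\hmid(n_i)\ge\sqrt{n_i}$.

On the other hand, $\hmid(k)=1$ for $4n_i\le k\le n_i^2$. Indeed, a set of $2k$ indices has $k$ elements outside $I_1\cup\dots\cup I_i$, and their indicator has norm $1$. Hence, for $N=n_i^2$,
\[
\|1_{[1,N]}\|_\Lr\approx N^{\al+1/4},\qquad\|1_{[1,N]}\|_\Lm\lesssim N^\al+N^{\al/2+1/4}.
\]
So the first embedding in \eqref{old} can lose a power of $N$. This is consistent with the logarithmic bound in \cite[Corollary 3.9]{GHN}, which concerns only weights $k^\al\eta(k)$ with $\eta$ increasing.
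\end{example}

\section{Democracy Functions for $\Aaq$ and Necessity of Doubling}\label{sec6}

Let $h_\ell(N;\Aaq)$ and $h_r(N;\Aaq)$ be the infimum and the supremum of $\|1_\Ga\|_\Aaq$ over $|\Ga|=N$. To compute the former we show that near-minimizers for $h_\ell$ can be taken nested.

\begin{lemma}\label{nested}
There is $C=C(\rho)$ such that for each $N$ there is an injection $\pi:[1,N]\to\SN$ with $\nu(\pi([1,k]))\le Ch_\ell(k)$ for all $k\le N$.
\end{lemma}

\begin{proof}
For $i\ge0$ let $n_i=\max\{k\le N:h_\ell(k)\le2^i\}$, and choose $\Lambda_i$ with $|\Lambda_i|=n_i$ and $\nu(\Lambda_i)\le2^{i+1}$. Let $\pi$ list $\Lambda_0$, then the new elements of $\Lambda_1$, and so on, until $N$ elements have been listed.

Given $k\le N$, let $i\ge0$ be the least integer with $h_\ell(k)\le2^i$. Then $k\le n_i$, so $\pi([1,k])\subset\Lambda_0\cup\dots\cup\Lambda_i$. Hence $\nu(\pi([1,k]))\lesssim2^i\le2h_\ell(k)$.
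\end{proof}

\begin{proposition}\label{propdem}
For all $N\ge1$,
\[
h_r(N;\Aaq)\approx\|1_{[1,N]}\|_\Lm,\qquad
h_\ell(N;\Aaq)\approx\Big(\sum_{k=1}^N\big(k^\al h_\ell(N+1-k)\big)^q\frac1k\Big)^{1/q},
\]
with a maximum in place of the sum if $q=\infty$.
\end{proposition}

\begin{proof}
The first formula follows from Theorems \ref{thJ} and \ref{thattain}. For the second, \eqref{T} gives $K\sigma_{k-1}(1_\Ga)\ge h_\ell(N+1-k)$ whenever $k\le N=|\Ga|$. For the set $\Ga=\pi([1,N])$ of Lemma \ref{nested}, deleting the last $k-1$ elements gives $\sigma_{k-1}(1_\Ga)\le Ch_\ell(N+1-k)$.
\end{proof}

In the second formula the largest values of $h_\ell$ are paired with the smallest values of $k$, whereas in $\|1_\Ga\|_\Ll$ they are paired with the largest. This leads to the converse of Corollary \ref{corsmall}.

\begin{theorem}\label{thnec}
Let $\al q>1$. If $\Aaq\subset\Ll(\cB)$, even just as sets, then $h_\ell$ is doubling.
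\end{theorem}

\begin{proof}
We first note that $\|1_\Ga\|_\Ll\lesssim\|1_\Ga\|_\Aaq$ uniformly in $\Ga$. Otherwise there would be positive multiples $z_n$ of indicator sums with $\|z_n\|_\Aaq\le2^{-n}$ and $\|z_n\|_\Ll\ge n$. Their sum would lie in $\Aaq$. Its coefficients dominate those of each $z_n$, so it would not lie in $\Ll(\cB)$.

Let $q<\infty$. Put $\gamma=\al q-1>0$ and $H(N)=\sum_{k\le N}h_\ell(k)^q$. By Proposition \ref{propdem},
\[
\sum_{k\le N}k^\gamma h_\ell(k)^q\lesssim\sum_{k\le N}(N+1-k)^\gamma h_\ell(k)^q .
\]
Since $h_\ell$ is non-decreasing, the left side is at least $(N/2)^\gamma H(N)/2$. Splitting the right side at $k=M$, we obtain
\begin{equation}\label{HH}
H(N)\le C\,H(M)+C\,(1-M/N)^\gamma H(N),\qquad1\le M\le N .
\end{equation}
For $q=\infty$ the same splitting gives \eqref{HH} with $H=h_\ell$ and $\gamma=\al$.

Fix $\theta\in(0,1)$ with $C(1-\theta)^\gamma\le1/2$. Then $H(\lfloor M/\theta\rfloor)\le2CH(M)$ for all $M$. For large $M$, a fixed number of iterations gives $H(3M)\lesssim H(M)$, and the finitely many remaining values of $M$ only affect the constant. This settles the case $q=\infty$. If $q<\infty$ we conclude from
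\[
M\,h_\ell(2M)^q\le H(3M)\lesssim H(M)\le M\,h_\ell(M)^q .\qedhere
\]
\end{proof}

Part (c) of Theorem \ref{main} follows from Corollary \ref{corsmall} and Theorems \ref{thb} and \ref{thnec}. Part (d) is contained in the next result.

\begin{corollary}\label{cord}
For fixed $\al$ and $q$, the following are equivalent:
\begin{enumerate}
\item[1.] $\hmid\approx h_\ell$.
\item[2.] $h_\ell$ is doubling and $\Aaq=\Ll(\cB)$.
\item[3.] $\Aaq=\SE(\cB)$ for some symmetric sequence space $\SE$.
\item[4.] $\cB$ is democratic in $\Aaq$, that is, $h_r(N;\Aaq)\approx h_\ell(N;\Aaq)$.
\end{enumerate}
In particular, these properties do not depend on $\al$ or $q$.
\end{corollary}

\begin{proof}
``$1\Rightarrow2$''. By Lemma \ref{lemmid}(b), $h_\ell(2N)\le\hmid(2N)\lesssim\hmid(N)\lesssim h_\ell(N)$. Now apply Theorems \ref{thJ} and \ref{thb}.

``$2\Rightarrow3\Rightarrow4$''. These are immediate.

``$4\Rightarrow1$''. By \eqref{dyadm} and Proposition \ref{propdem},
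\[
N^\al\hmid(N)\lesssim h_r(N;\Aaq)\lesssim h_\ell(N;\Aaq)\lesssim N^\al h_\ell(N).\qedhere
\]
\end{proof}

By Example \ref{exbmo}, condition 1 is strictly weaker than democracy in $\SB$.

\begin{remark}[Sharpness of the left inequality in \eqref{new}]
By Proposition \ref{propdem}, this inequality is attained, up to constants, by indicator sums of every length. We do not claim that it is attained in $\SB$ for every coefficient sequence. However, no better bound follows from the values of $\nu$ alone.

To see this, complete the finitely supported sequences under $\|c\|_\nu=\sup_{t>0}t\,\nu(\{j:|c_j|\ge t\})$. The canonical basis of this space is unconditional, and $\|1_\Ga\|_\nu=\nu(\Ga)$. Given $a_1\ge\dots\ge a_N\ge0$, put $u_k=h_\ell(k)a_k$ and $x=\sum_ka_ke_{\pi(k)}$, with $\pi$ as in Lemma \ref{nested}. Delete the $n$ terms with the largest $u_k$. The quasi-norm of what remains is at most the maximum of $a_k\nu(\pi([1,k]))$ over the remaining $k$. Hence $\sigma_n(x)\le Cu^*_{n+1}$ in this space, and so $\|x\|_\Aaq\approx\|u\|_{\ell^{1/\al,q}}$ there.
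\end{remark}

\section{General Bases and Counterexamples}\label{sec7}

We now drop \eqref{T}. The function $\hmid$ is still defined through $\nu$.

\subsection{The Embeddings}
For finite $\Ga$, let $\underline\nu(\Ga)$ be the infimum of $(\sum_i\|z_i\|_\SB^\rho)^{1/\rho}$ over all finite families $\{z_i\}$ with $\max_i|c_j(z_i)|\ge1$ for every $j\in\Ga$. Put $\underline h(N)=\inf_{|\Ga|=N}\underline\nu(\Ga)$. If \eqref{T} holds, then $\underline\nu\le\nu\le K\underline\nu$, and so $\underline h\approx h_\ell$.

\begin{proposition}
For an arbitrary basis, \eqref{new} holds with $\underline h$ in place of $h_\ell$.
\end{proposition}

\begin{proof}
Lemma \ref{lemmid} and Theorem \ref{thJ} do not use \eqref{T}. The proof of Theorem \ref{thB} uses only that $\nu$ is monotone, that $\nu^\rho$ is subadditive, and \eqref{T}. The function $\underline\nu$ has these three properties, with $K=1$.
\end{proof}

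Some change of $h_\ell$ is needed. For the norm $\max\{\|c\|_\infty,\sum_n|c_{2n-1}-c_{2n}/2|\}$, every sum of $N$ distinct unit vectors, with any signs, has norm at least $N/4$. Yet $x=\sum_{n\le N}(e_{2n-1}+2e_{2n})$ has norm $2$. So $\|x\|_\Aaq\lesssim N^\al$, while $\|\{kx_k^*\}\|_{\ell^{1/\al,q}}\gtrsim N^{\al+1}$.

\subsection{Existence of a Largest Lorentz Subspace}
Fix $\al$ and $q$, and call a Lorentz space $\ell^q_\om$ \emph{admissible} if $\ell^q_\om(\cB)\hookrightarrow\Aaq$. Under \eqref{T} there is always a largest admissible space, by Corollary \ref{cora}. Without \eqref{T} the answer depends on the parameters.

\begin{theorem}\label{thgen}
Let $0<\rho\le1$.
\begin{enumerate}
\item[(a)] If $1/q\ge\al+1/\rho$, every basis of a $\rho$-Banach space has a largest admissible space.
\item[(b)] There is a Schauder basis of a $\rho$-Banach space which has no largest admissible space for any $\al,q$ with $1/q<\al+1/\rho$.
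\end{enumerate}
\end{theorem}

The only candidate is determined by the function
\[
\Phi(N)=\sup\{\|x\|_\Aaq:\ x\in\Sigma_N,\ x_1^*\le1\}.
\]
It is non-decreasing, and the quasi-triangle inequality gives $\Phi(2N)\le D\Phi(N)$ for some $D\ge1$.

\begin{lemma}\label{lemlargest}
An admissible space $\ell^q_\om$ is the largest one if and only if $\varphi_\om\lesssim\Phi$.
\end{lemma}

\begin{proof}
Every admissible $\ell^q_\eta$ satisfies $\Phi\lesssim\varphi_\eta$. So the condition is sufficient, by \eqref{abel}.

If it fails, choose $N_k$ with $\varphi_\om(N_k)\ge4^k\Phi(N_k)$, and define the sequence
\[
a=\sum_{k,s\ge0}\frac{2^{-k}(2D)^{-s}}{\Phi(N_k)}\,1_{[1,2^sN_k]} .
\]
It is positive and non-increasing, and $a_{2n}\ge a_n/(2D)$. So there is a Lorentz space $\ell^q_\eta$ with $\varphi_\eta(n)=1/a_n$.

If $x$ is in the unit ball of $\ell^q_\eta(\cB)$, then $x^*\le a$. Splitting its coefficients in proportion to the summands of $a$, we write $x$ as a sum of elements $x_{k,s}\in\Sigma_{2^sN_k}$ with $\|x_{k,s}\|_\Aaq\le2^{-k-s}$. By the Aoki--Rolewicz theorem, $\|x\|_\Aaq\lesssim1$. Thus $\ell^q_\eta$ is admissible. But $\varphi_\eta(N_k)\le2^k\Phi(N_k)\le2^{-k}\varphi_\om(N_k)$, so $\ell^q_\eta$ does not embed into $\ell^q_\om$.
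\end{proof}

\begin{proof}[Proof of Theorem \ref{thgen}]
(a) Let $1/\tau=\al+1/\rho$ and $\mathcal K(t,x)=\inf_{N\ge0}\big(\sigma_N(x)^\rho+tN\big)$. The Peetre--Sparr identification of approximation spaces with interpolation spaces \cite[Theorem 7.1.7]{BL} gives
\[
\|x\|_\Aaq^q\approx\int_0^\infty\big(t^{-\al\tau}\mathcal K(t,x)\big)^{q/\tau}\,\frac{dt}t .
\]
Since $\mathcal K(t,\cdot)$ is subadditive and $q\le\tau$, it follows that $\|\sum_iz_i\|_\Aaq^q\lesssim\sum_i\|z_i\|_\Aaq^q$.

Choose $\om$ with $\varphi_\om=\Phi$. Given $x\in\ell^q_\om(\cB)$, let $F_i=\{j:2^{-i-1}<|c_j(x)|\le2^{-i}\}$. If $|F_i|\ge k$, then $2^{-i}<2x_k^*$. Hence
\[
\sum_i\|P_{F_i}x\|_\Aaq^q\le\sum_i2^{-iq}\sum_{k\le|F_i|}\frac{\om(k)^q}k\lesssim\sum_k\frac{(\om(k)x_k^*)^q}k .
\]
So $\sum_iP_{F_i}x$ converges in $\Aaq$, necessarily to $x$, and $\ell^q_\om$ is admissible. By Lemma \ref{lemlargest} it is the largest admissible space.

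\smallskip
(b) \emph{The space.} We split $\SN$ into consecutive blocks $I_1,I_2,\dots$. The block $I_J$ is a union of $JM_J$ consecutive intervals, called \emph{rows}, with $M_J$ rows of length $4^i$ for each $i=1,\dots,J$. The integers $M_J$ are chosen inductively so that
\[
M_J^{1/2}\ge2^{J^2}T_J,\qquad\text{where }T_J=4^J+\big(|I_1|+\dots+|I_{J-1}|\big)^{1/\rho}.
\]
With $R$ running over rows, set
\[
p_J(c)=M_J^{-1/2}\bigg[\sum_{i=1}^J\Big(2^{-i}\sum_{R\subset I_J,\ |R|=4^i}\Big|\sum_{j\in R}c_j\Big|\Big)^\rho\bigg]^{1/\rho}.
\]
Let $\SB$ be the completion of the finitely supported sequences under the $\rho$-norm $\max\{\|c\|_\infty,\sup_Jp_J(c)\}$. The unit vectors are normalized.

Restriction to a union of rows does not increase the quasi-norm. Neither does restriction to part of a single row, since $M_J^{-1/2}2^J\le1$. So the partial sum operators have norm at most $2^{1/\rho}$, and the unit vectors form a Schauder basis.

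\smallskip
\emph{An upper bound for $\Phi$.} Fix $1\le i\le J$, and write $M=M_J$ and $N=4^iM$. Let $x\in\Sigma_N$ with $x_1^*\le1$. For $J'<J$ we have $p_{J'}(x)\le|I_{J'}|^{1/\rho}\le T_J$. For $J'>J$ we have $p_{J'}(x)\le M_{J'}^{-1/2}N^{1/\rho}\le1$, because $N\le|I_J|$. The restriction of $x$ to the rows of length $4^{i'}$ in $I_J$ has $p_J$ at most
\[
M^{-1/2}\,2^{-i'}\min(4^{i'}M,\,4^iM)=M^{1/2}\,2^{i-|i-i'|}.
\]

Given $s\ge0$, consider the rows of $I_J$ of length $4^{i'}$ with $|i'-i|<s$. In each of them, change one coefficient of $x$ so that the sum over the row vanishes. At most $2sM$ coefficients change, and the new ones have modulus at most $4^J$. Therefore
\[
\sigma_{2sM}(x)\le T_J+C_\rho\,M^{1/2}\,2^{i-s}.
\]
Since also $\sigma_N(x)=0$, we get $\|x\|_\Aaq\lesssim N^\al T_J+2^iM^{\al+1/2}$. Here $N^\al T_J\le4^{J\al}2^{-J^2}M^{\al+1/2}$. Thus, with a constant independent of $i$ and $J$,
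\begin{equation}\label{Phi}
\Phi(4^iM)\lesssim2^iM^{\al+1/2}.
\end{equation}

\smallskip
\emph{The test vector.} Let $z_J$ be supported on $I_J$, with coefficient $2^{-i}$ on the rows of length $4^i$. Suppose that $y$ has at most $JM/4$ non-zero coefficients. Then, for at least $J/2$ values of $i$, the support of $y$ misses at least $M/2$ rows of length $4^i$ in $I_J$. The coefficients of $z_J-y$ add up to $2^i$ on each such row. Hence $p_J(z_J-y)\ge\frac12(J/2)^{1/\rho}M^{1/2}$, and so
\[
\|z_J\|_\Aaq\gtrsim J^{\al+1/\rho}M^{\al+1/2}.
\]

Suppose now that $\ell^q_\om$ is the largest admissible space. At most $2\cdot4^iM$ coefficients of $z_J$ are $\ge2^{-i}$. So Lemma \ref{lemlargest} and \eqref{Phi} give
\[
\|z_J\|_{\ell^q_\om}\le\big\|\{2^{-i}\varphi_\om(2\cdot4^iM)\}_{i=1}^J\big\|_{\ell^q}\lesssim J^{1/q}M^{\al+1/2}.
\]
Since $\ell^q_\om$ is admissible, letting $J\to\infty$ forces $1/q\ge\al+1/\rho$.
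\end{proof}

\end{document}
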